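\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\Sz}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\db}{\overline{\partial}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A short proof of weighted endpoint bounds]{A short proof of the weighted endpoint bounds for the Bergman and Cauchy-Szeg\H o projections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of two theorems of Stockdale and Wagner: on a bounded strongly pseudoconvex domain, the Bergman projection is of weak type $(1,1)$ for $B_1$ weights, and the Cauchy-Szeg\H o projection is of weak type $(1,1)$ for $A_1$ weights. A finite iteration replaces their compactness and spectral arguments, and a covering argument replaces the Calder\'on-Zygmund theory in the Bergman case. The proof needs only a $C^{2,\alpha}$ boundary, in place of $C^4$ and $C^3$ respectively.
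\end{abstract}

\maketitle

\section{Introduction}

For a bounded domain $D\subseteq\mathbb{C}^n$ with Lebesgue measure $V$, let $A^2(D)$ be the closed subspace of holomorphic functions in $L^2(D)$. The Bergman projection $\B$ is the orthogonal projection onto this subspace. This paper concerns its behavior on $L^1$, where the strong-type bound fails already for the disk.

On strongly pseudoconvex domains, the $L^p$ bounds for $1<p<\infty$ are due to Phong and Stein \cite{PS} when the boundary is smooth and to Lanzani and Stein \cite{LS12} when it is $C^2$. McNeal \cite{M} obtained the weak-type $(1,1)$ bound on several classes of smooth domains. On the ball, Bekoll\'e \cite{B} showed that the weighted weak-type bound holds exactly for the weights $\sigma$ in the class $B_1$, defined by
$$
[\sigma]_{B_1}:=\sup_{\substack{B=B(z,r)\\ r>d(z,bD)}}\frac{\sigma(B)}{V(B)}\,\|\sigma^{-1}\|_{L^\infty(B)}<\infty .
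$$
Here a weight is a locally integrable, almost everywhere positive function, $\sigma(B)$ is its integral over $B$, and $d$ is the quasi-metric recalled in Section \ref{Bergman}. Building on the weighted $L^p$ theory of Wagner and Wick \cite{WW}, Stockdale and Wagner \cite[Theorem 1.1]{SW} proved the sufficiency of this condition on strongly pseudoconvex domains with $C^4$ boundary. Our first theorem contains theirs. We fix $0<\alpha\le 1$ throughout.

\begin{thm}\label{BergmanThm}
Let $D\subseteq\mathbb{C}^n$ be a bounded strongly pseudoconvex domain with $C^{2,\alpha}$ boundary, and let $\sigma\in B_1$. Then $\B$ has a bounded extension from $L^1_\sigma(D)$ to $L^{1,\infty}_\sigma(D)$:
$$
\sup_{\lambda>0}\lambda\,\sigma(\{|\B f|>\lambda\})\le C\int_D|f|\,\sigma\,dV,
$$
where $C$ depends on the weight only through $[\sigma]_{B_1}$.
\end{thm}

Next, let $S$ be surface measure on $bD$, and let $A(D)$ consist of the functions holomorphic in $D$ and continuous on $\overline D$. The Hardy space $H^2(bD)$ is the closure of $A(D)$ in $L^2(bD)$, and the Cauchy-Szeg\H o projection $\Sz$ is the orthogonal projection onto it. The class $A_1$ is defined like $B_1$, using the measure $S$ and all quasi-balls in $bD$. For $1<p<\infty$ and $C^2$ boundaries, $\Sz$ is treated in \cite{LS17} and, with weights, in \cite{WW,DLLW}. The endpoint bound for $C^3$ boundaries is \cite[Theorem 1.4]{SW}, and our method recovers it as well.

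\begin{thm}\label{SzegoThm}
Let $D\subseteq\mathbb{C}^n$ be a bounded strongly pseudoconvex domain with $C^{2,\alpha}$ boundary, and let $\sigma\in A_1$. Then $\Sz$ has a bounded extension from $L^1_\sigma(bD)$ to $L^{1,\infty}_\sigma(bD)$.
\end{thm}

The proof in \cite{SW} starts from an explicit non-orthogonal projection $\T$ and inverts $I-(\T^*-\T)$ on $L^1_\sigma$ by means of two compactness criteria and spectral theory. In the Bergman case, $\T$ is then estimated with a modified Calder\'on-Zygmund decomposition, regularizing operators, and the weighted $L^2$ bound of \cite{WW}. In the Cauchy-Szeg\H o case, the argument rests on the use of the $T(1)$ theorem in \cite{LS17}. Later work gives refined bounds on smooth domains by dyadic methods \cite{CNSW}, and treats planar domains \cite{GSSW} and the sphere \cite{X}. We know of no other proof in the generality of \cite{SW}.

Our proof of Theorem \ref{BergmanThm} has three steps.
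\begin{enumerate}
\item The Cauchy-Fantappi\`e formula gives $\B=\T+\E\B$, where $\E$ has a weakly singular kernel. The operator $\T$ need not be a projection. This lets us freeze the second derivatives of the defining function, so that no third derivatives appear.
\item Iterating this identity and its adjoint finitely many times leaves a remainder that maps $L^1$ to $L^\infty$. Nothing has to be inverted.
\item The positive operator that dominates $\T$ is a sum of averaging operators. By a Vitali covering, their weak-type norms decay geometrically.
\end{enumerate}
The only substantial results quoted are the Cauchy-Fantappi\`e formula and H\"ormander's $L^2$ theorem. For Theorem \ref{SzegoThm} we add the size of the Poisson kernel and standard Calder\'on-Zygmund theory, but not the $T(1)$ theorem. The argument does not reach $C^2$ boundaries.

Several of the ideas are borrowed. Comparing an orthogonal projection with a $\db$-corrected Cauchy-Fantappi\`e integral, and iterating the resulting identity, is the method of Kerzman and Stein \cite{KS} and Ligocka \cite{Li}; see also \cite[Chapter VII]{R}. Steps (1) and (2) adapt that method. Step (3) uses Widman's hole-filling device \cite{W} and a summation of weak-type bounds in the manner of Stein and Weiss \cite{StW}. Reverse doubling was used as a substitute for the reverse H\"older inequality for Bekoll\'e-Bonami weights by Sehba \cite{Se}, and Lemma \ref{layer} plays a similar role here.

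We write $X\lesssim Y$ or $X=O(Y)$ if $|X|\le CY$, where $C$ depends only on $D$, its defining function, $\alpha$, and the characteristic of the weight. We write $X\approx Y$ if $X\lesssim Y\lesssim X$. Adjoints are taken in unweighted $L^2$.

Section \ref{Bergman} contains the proof of Theorem \ref{BergmanThm}, and Section \ref{Szego} contains the additional arguments needed for Theorem \ref{SzegoThm}.

\section{The Bergman Projection}\label{Bergman}

\subsection{Setup}
Write $D=\{\rho<0\}$, where $\rho$ is $C^{2,\alpha}$ and strictly plurisubharmonic near $\overline D$, and $\nabla\rho\ne0$ on $bD$. Put $\delta:=-\rho$. With subscripts on $\rho$ denoting complex derivatives, set
$$
\ell_z(v):=\sum_j\rho_j(z)v_j,\qquad q_z(v):=\frac12\sum_{j,k}\rho_{jk}(z)v_jv_k,\qquad L_z(v):=\sum_{j,k}\rho_{j\bar k}(z)v_j\bar v_k .
$$
For $z,w\in\overline D$, define
$$
d(z,w):=|\ell_z(w-z)|+|\ell_w(w-z)|+|w-z|^2,\qquad \Delta(z,w):=\delta(z)+\delta(w)+d(z,w).
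$$
Since $|\ell_z(v)-\ell_w(v)|\lesssim|z-w||v|$, either of the first two terms of $d$ may be dropped up to constants, and both $d$ and $\Delta$ satisfy a quasi-triangle inequality. Near $bD$, the quasi-metric $d$ is comparable to the one in \cite{SW}: it is the complex normal displacement plus the square of the complex tangential displacement.

Fix $r_0>\sup\Delta$. We work with the tents
$$
Q(w,r):=\{z\in D:\Delta(w,z)<r\}.
$$
The only property of $\sigma\in B_1$ that we use is that, for almost every $w\in D$,
\begin{equation}\label{B1}
\sigma(Q(w,r))\lesssim r^{n+1}\sigma(w)\qquad\text{for all }r>0 .
\end{equation}
To see this, note that $Q(w,r)$ is empty unless $r>\delta(w)\gtrsim d(w,bD)$. In that case $w$ and $Q(w,r)$ lie in a quasi-ball of radius $\approx r$ that is admissible in the definition of $B_1$ and can be taken from a fixed countable family. Its volume is $\lesssim r^{n+1}$, since for small $r$ it has width $\lesssim r$ in one complex direction and $\lesssim r^{1/2}$ in the others. This reasoning applies equally to any quasi-metric comparable to $d$.

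Taking $r=r_0$ in \eqref{B1} gives $\sigma(D)\lesssim\essinf\sigma$. Applying \eqref{B1} to level sets gives, for almost every $w$ and every nonincreasing $\psi\ge0$,
\begin{equation}\label{cake}
\int_D\psi(\Delta(w,z))\,\sigma(z)\,dV(z)\lesssim\sigma(w)\int_0^{r_0}\psi(t)\,t^n\,dt .
\end{equation}
All of this holds in particular for $\sigma\equiv1$.

The three steps of the proof are the following propositions.

\begin{prop}\label{identity}
There are integral operators $\T$ and $\E$ on $D$, with kernels $|T|\lesssim\Delta^{-n-1}$ and $|E|\lesssim\Delta^{-n-1+\alpha/2}$, such that $\B f=\T f+\E\B f$ for all $f\in L^2(D)$.
\end{prop}

\begin{prop}\label{iteration}
Let $(X,\mu)$ be a finite measure space and $\sigma$ a weight with $\sigma(X)\lesssim\essinf\sigma$. Let $\E$ be an integral operator whose kernel is bounded in modulus by a symmetric function $e$ such that, for some $p>1$ and almost every $w$,
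\begin{equation}\label{mild}
\int_Xe(z,w)^p\,d\mu(z)\lesssim1\qquad\text{and}\qquad\int_Xe(z,w)\,\sigma(z)\,d\mu(z)\lesssim\sigma(w).
\end{equation}
Let $\Pp$ be an orthogonal projection on $L^2$, and put $\T:=\Pp-\E\Pp$. Suppose that $\T:L^\infty\to L^q$ is bounded for each $q<\infty$, and that $\T$ and $\T^*$ satisfy the $L^1_\sigma\to L^{1,\infty}_\sigma$ bound on bounded functions. Then $\Pp$ extends boundedly from $L^1_\sigma$ to $L^{1,\infty}_\sigma$.
\end{prop}

\begin{prop}\label{positive}
For $\sigma\in B_1$, the operator
$$
\Gamma f(z):=\int_D\frac{f(w)}{\Delta(z,w)^{n+1}}\,dV(w)
$$
is bounded from $L^1_\sigma(D)$ to $L^{1,\infty}_\sigma(D)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{BergmanThm}]
We apply Proposition \ref{iteration} to the operators of Proposition \ref{identity}, with $e$ a multiple of $\Delta^{-n-1+\alpha/2}$. Condition \eqref{mild} follows from \eqref{cake} when $p$ is close to $1$. Since $\Delta(z,w)\approx\delta(z)+\Delta(z,w)$, \eqref{cake} also gives $\Gamma1\lesssim\log(1+r_0/\delta)$, which lies in every $L^q(D)$ with $q<\infty$. Hence $\T:L^\infty\to L^q$ is bounded, and Fubini's theorem shows that $|\T f|+|\T^*f|\lesssim\Gamma|f|$ for bounded $f$. Proposition \ref{positive} supplies the remaining hypothesis.
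\end{proof}

\subsection{Construction of the auxiliary operator}
Write $v=w-z$. For $z\in\overline D$ and small $v$, Taylor's formula gives
\begin{align*}
\rho(w)&=\rho(z)+2\re\big(\ell_z(v)+q_z(v)\big)+L_z(v)+O(|v|^{2+\alpha}),\\
\ell_w(v)&=\ell_z(v)+2q_z(v)+L_z(v)+O(|v|^{2+\alpha}).
\end{align*}
Define
$$
g(z,w):=\delta(z)-\ell_z(v)-q_z(v),\qquad h_0(z,w):=\delta(w)+\ell_w(v)-q_z(v).
$$
The function $g$ is a holomorphic polynomial in $w$, and $h_0$ is $C^1$ in $w$. The two expansions yield
\begin{equation}\label{sym}
h_0=\overline g+O(|v|^{2+\alpha}),\qquad 2\re g=\delta(z)+\delta(w)+L_z(v)+O(|v|^{2+\alpha}).
\end{equation}
Since $L_z$ is positive definite, there are $\varepsilon,c>0$ such that
\begin{equation}\label{lower}
2\min\{\re g,\re h_0\}\ge\delta(z)+\delta(w)+c|v|^2\qquad(z\in\overline D,\ |v|\le2\varepsilon).
\end{equation}
If also $w\in\overline D$, then \eqref{lower} and the definitions of $g$ and $h_0$ give $|g|\approx|h_0|\approx\Delta$. Fix a smooth function $\chi=\chi(v)$ with values in $[0,1]$, equal to $1$ for $|v|\le\varepsilon/2$ and to $0$ for $|v|\ge\varepsilon$.

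\begin{lemma}\label{correction}
For $m\in\{n,n+1\}$ there is a continuous function $u$ on $\overline D\times\overline D$ such that $w\mapsto\chi g^{-m}-u(z,w)$ belongs to $A(D)$ for every $z\in D$.
\end{lemma}

\begin{proof}
For small $\tau\in(0,c\varepsilon^2/8)$, the set $D':=\{\rho<\tau\}$ is a bounded pseudoconvex neighborhood of $\overline D$. By \eqref{lower}, $\re g\gtrsim1$ when $w\in D'$ and $\varepsilon/2\le|v|\le\varepsilon$. Thus $\beta_z:=g^{-m}\,\db_w\chi$ is a smooth $\db$-closed form on $D'$, depending continuously on $z\in\overline D$ in the supremum norm.

By H\"ormander's theorem \cite[Theorem 4.4.2]{H}, for every closed $(0,1)$-form $\beta\in L^2(D')$ the equation $\db u=\beta$ has a solution with $\|u\|_{L^2(D')}\lesssim\|\beta\|_{L^2(D')}$. The solution of least norm is linear in $\beta$. For smooth bounded $\beta$ it is smooth, and the interior estimate for $\db$ gives
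$$
\sup_{\overline D}|u|\lesssim\|u\|_{L^2(D')}+\|\beta\|_{L^\infty(D')}\lesssim\|\beta\|_{L^\infty(D')}.
$$
Take $u(z,\cdot)$ to be this solution for $\beta=\beta_z$.
\end{proof}

We recall the Cauchy-Fantappi\`e formula \cite[Chapter IV]{R}. Let $G$ be a bounded domain with $C^2$ boundary and $z\in G$. If $\eta=\sum\eta_j\,dw_j$ is $C^1$ near $bG$ and $\sum\eta_jv_j=1$ on $bG$, then
\begin{equation}\label{CF}
F(z)=\frac1{(2\pi i)^n}\int_{bG}F\,\eta\wedge(\db\eta)^{n-1}\qquad\text{for all }F\in A(G).
\end{equation}
All differentials are taken in $w$. We apply this with
\begin{align*}
s&=\sum_js_j\,dw_j:=\chi\Big(\partial\rho(w)-\frac12\sum_{j,k}\rho_{jk}(z)v_k\,dw_j\Big)+(1-\chi)\sum_j\bar v_j\,dw_j,\\
h&:=\delta(w)+\sum_js_jv_j=\chi h_0+(1-\chi)(\delta(w)+|v|^2).
\end{align*}
The second derivatives of $\rho$ are evaluated at $z$, so $s$ and $h$ are $C^1$ in $w$. By \eqref{lower}, $\re h\gtrsim\delta(z)+|v|^2$ on $\overline D\times\overline D$. For $|v|<\varepsilon/2$ we have $h=h_0$ and
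\begin{equation}\label{local}
s=\partial\rho(w)+O(|v|),\qquad\db s=\db\partial\rho(w),\qquad\db h=-\db\rho(w)+O(|v|).
\end{equation}
In the same region, \eqref{sym} and $|v|^2\le\Delta$ show that, for a fixed $a\in C^{0,\alpha}(\overline D)$ and $m\in\{n,n+1\}$,
\begin{equation}\label{swap}
\left|\frac{a(w)}{h^m}-\frac{a(z)}{\overline g^{\,m}}\right|\lesssim\frac{|v|^\alpha}{\Delta^m}+\frac{|v|^{2+\alpha}}{\Delta^{m+1}}\lesssim\Delta^{-m+\alpha/2}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{identity}]
Fix $z\in D$ and $F\in A^2(D)$. For small $t>0$, the form $\eta:=s/(h-t)$ is admissible in \eqref{CF} for $G=\{\delta>t\}$. Stokes' theorem then gives $F(z)=(2\pi i)^{-n}\int_GF\,(\db\eta)^n$. (Both integrals involve only first derivatives of $\eta$, so the identity passes from smooth forms to $C^1$ forms by approximation.) Since $\re h\gtrsim\delta(z)$, we may let $t\to0$ by dominated convergence. This yields $F(z)=\int_DR(z,w)F(w)\,dV(w)$, where
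$$
(2\pi i)^nR\,dV:=\big(\db(s/h)\big)^n=\frac{(\db s)^n}{h^n}-n\,\frac{\db h\wedge s\wedge(\db s)^{n-1}}{h^{n+1}} .
$$
Define $a\in C^{0,\alpha}(\overline D)$ by $(2\pi i)^na\,dV=n\,\db\rho\wedge\partial\rho\wedge(\db\partial\rho)^{n-1}$. By \eqref{local},
$$
R=a(w)h^{-n-1}+O(\Delta^{-n-1/2})\qquad\text{for }|v|<\varepsilon/2 .
$$
With $m=n+1$ and $u$ from Lemma \ref{correction}, set
\begin{equation}\label{TE}
T(z,w):=a(z)\,\overline{\big(\chi g^{-m}-u(z,w)\big)},\qquad E:=R-T .
\end{equation}
The required kernel bounds follow from \eqref{swap} when $|v|<\varepsilon/2$. Elsewhere $R$ and $T$ are bounded.

Since $\overline{T(z,\cdot)}\in A^2(D)$, we have $\T\B f(z)=\T f(z)$. Taking $F=\B f$ gives $\B f=\T\B f+\E\B f=\T f+\E\B f$.
\end{proof}

\subsection{Iteration of the mild operator}

\begin{proof}[Proof of Proposition \ref{iteration}]
By the first bound in \eqref{mild} and Young's inequality for integral operators, $\E$ and $\E^*$ map $L^{q_1}$ to $L^{q_2}$ whenever $0\le1/q_1-1/q_2\le1/p'$. Fix an integer $N\ge p'$. Then $\E^N$ and $(\E^*)^N$ map $L^1$ to $L^\infty$. Iterating $\Pp=\T+\E\Pp$ gives
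$$
\E\Pp=\sum_{j=1}^{N-1}\E^j\T+\E^N\Pp .
$$
This operator is bounded on $L^\infty$, because $\T:L^\infty\to L^{p'}$ and $\E^j:L^{p'}\to L^\infty$, while $\Pp:L^\infty\to L^2$ and $\E^N:L^2\to L^\infty$.

Now iterate the adjoint identity $\Pp=\T^*+\Pp\E^*$, and substitute $\Pp=\T+\E\Pp$ in the remainder:
\begin{equation}\label{expansion}
\Pp=\T^*\sum_{j=0}^{N-1}(\E^*)^j+\T(\E^*)^N+\E\Pp(\E^*)^N .
\end{equation}
The operator $\E^*$ preserves $L^\infty$, and it is bounded on $L^1_\sigma$ by the second bound in \eqref{mild}. Hence the first two terms satisfy the weak-type bound on bounded functions. The last term maps $L^1$ to $L^\infty$, so
$$
\|\E\Pp(\E^*)^Nf\|_{L^1_\sigma}\lesssim\sigma(X)\|f\|_{L^1}\lesssim\|f\|_{L^1_\sigma}.
$$
Bounded functions are dense in $L^1_\sigma$, and the result follows.
\end{proof}

\subsection{Weak-type estimate for the positive operator}
We first show that a $B_1$ weight gives little mass to the part of a tent that is very close to the boundary.

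\begin{lemma}\label{layer}
For $\sigma\in B_1$ there is $\gamma\in(0,1]$ such that, for almost every $w\in D$ and all $r,t>0$,
$$
\sigma(\{z\in Q(w,r):\delta(z)<t\})\lesssim(t/r)^\gamma\,r^{n+1}\sigma(w).
$$
\end{lemma}

\begin{proof}
There are constants $t_0>0$ and $M>1$ such that, whenever $z\in D$ and $\delta(z)<t\le t_0$, the set
$$
W(z,t):=\{\zeta\in Q(z,Mt):\delta(\zeta)\ge t\}
$$
has volume $\gtrsim t^{n+1}$. Indeed, consider the vectors $v$ with $|v|^2<t$ and $|\ell_z(v)+Kt|<t$. For them $\delta(z+v)=2Kt+O(t)$, with an error constant independent of $K$. So $z+v\in W(z,t)$ if we fix $K$ large and then $M$ large. For small $t_0$ we have $|\nabla\rho(z)|\approx1$, and these vectors fill a set of volume $\approx t^2\cdot t^{n-1}$.

Since $Q(w,r_0)=D$, we may assume $r\le r_0$. Put
$$
\phi(z):=(r+\Delta(w,z))^{-n-2},\qquad H(t):=\int_{\{\delta<t\}}\phi\,\sigma\,dV .
$$
By \eqref{cake}, $H(\infty)\lesssim\sigma(w)/r$. Let $t\le\min\{r,t_0\}$. If $\zeta\in W(z,t)$, then $\phi(z)\approx\phi(\zeta)$, $z\in Q(\zeta,Mt)$, and $t\le\delta(\zeta)<Mt$. Averaging over $W(z,t)$ and using Fubini's theorem and \eqref{B1}, we get
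$$
H(t)\lesssim\int_{\{t\le\delta<Mt\}}\phi(\zeta)\,\frac{\sigma(Q(\zeta,Mt))}{t^{n+1}}\,dV(\zeta)\lesssim H(Mt)-H(t).
$$
If $C$ is the overall constant, this says $H(t)\le\frac{C}{C+1}H(Mt)$. Choose $\gamma\in(0,1]$ with $\frac C{C+1}\le M^{-\gamma}$. Since $\min\{r,t_0\}\approx r$, iteration gives $H(t)\lesssim(t/r)^\gamma H(\infty)$ for all $t>0$. Finally, $\phi\ge(2r)^{-n-2}$ on $Q(w,r)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{positive}]
Let $f\ge0$. Because $\Delta(z,w)\ge\delta(z)$, a dyadic splitting of the kernel gives
$$
\Gamma f\lesssim\sum_{k=1}^\infty A_kf,\qquad\text{where}\quad A_kf(z):=\frac1{(2^k\delta(z))^{n+1}}\int_{Q(z,2^k\delta(z))}f\,dV .
$$
We claim that
\begin{equation}\label{decay}
\sigma(\{A_kf>\lambda\})\lesssim2^{-k\gamma}\lambda^{-1}\|f\|_{L^1_\sigma(D)} .
\end{equation}

Consider the tents $Q(z,r_z)$ with $A_kf(z)>\lambda$ and $r_z:=2^k\delta(z)$. They are nonempty and open, and their radii are bounded. Vitali's selection gives a countable disjoint subfamily $Q_i=Q(z_i,r_i)$ such that each $Q(z,r_z)$ meets some $Q_i$ with $r_z\le2r_i$. By the quasi-triangle inequality, $\{A_kf>\lambda\}$ is therefore covered by the sets
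$$
\Omega_i:=\{z\in Q(z_i,Cr_i):\delta(z)<2^{2-k}r_i\}.
$$
For every $w\in Q_i$ we have $\Omega_i\subseteq Q(w,C'r_i)$. Lemma \ref{layer} thus gives $\sigma(\Omega_i)\lesssim2^{-k\gamma}r_i^{n+1}\sigma(w)$ for almost every $w\in Q_i$. Multiply by $f(w)$, integrate over $Q_i$, and use $\int_{Q_i}f\,dV>\lambda r_i^{n+1}$ to obtain
$$
\lambda\,\sigma(\Omega_i)\lesssim2^{-k\gamma}\int_{Q_i}f\sigma\,dV .
$$
Summing over the disjoint tents $Q_i$ proves \eqref{decay}.

If $\Gamma f(z)>\lambda$, then $A_kf(z)>c_\gamma2^{-k\gamma/2}\lambda$ for some $k$, where $c_\gamma>0$ is a constant. Hence
$$
\sigma(\{\Gamma f>\lambda\})\lesssim\sum_{k=1}^\infty2^{-k\gamma/2}\lambda^{-1}\|f\|_{L^1_\sigma(D)}\lesssim\lambda^{-1}\|f\|_{L^1_\sigma(D)} .\qedhere
$$
\end{proof}

\section{The Cauchy-Szeg\H o Projection}\label{Szego}

We keep the notation $d,\Delta,g,h,s,\chi$. On $bD$ we have $\Delta=d$, and $d^{1/2}$ is comparable to the boundary quasi-metric of \cite{SW}, so the $A_1$ classes agree. For $z,w\in bD$, Taylor's formula gives $\re\ell_z(v)=O(|v|^2)$. A small quasi-ball of radius $r$ is therefore comparable to a box with one side $r$ and $2n-2$ sides $r^{1/2}$, and has measure $\approx r^n$. As in Section \ref{Bergman}, a weight $\sigma\in A_1$ satisfies $\sigma(bD)\lesssim\essinf\sigma$ and
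\begin{equation}\label{cake2}
\int_{bD}\psi(d(w,z))\,\sigma(z)\,dS(z)\lesssim\sigma(w)\int_0^{r_0}\psi(t)\,t^{n-1}\,dt
\end{equation}
for almost every $w$ and all nonincreasing $\psi\ge0$.

We use the following standard theorem. Let $\mathcal K$ be bounded on $L^2(bD)$, and suppose that $\mathcal Kf$ is given off the support of $f$ by a kernel $K$ with $|K|\lesssim d^{-n}$. Suppose also that, for all sufficiently small $\theta$,
\begin{equation}\label{CZ}
|K(z,w)-K(z',w')|\lesssim\frac{\theta^{\alpha/2}}{d(z,w)^n}\quad\text{whenever}\quad d(z,z')+d(w,w')\le\theta\,d(z,w).
\end{equation}
We call such a $\mathcal K$ a Calder\'on-Zygmund operator. Then $\mathcal K$ and $\mathcal K^*$ are bounded on $L^q(bD)$ for $1<q<\infty$, and from $L^1_\sigma(bD)$ to $L^{1,\infty}_\sigma(bD)$ for $\sigma\in A_1$. See \cite{CW} for the unweighted theory and \cite[Theorem 6.1]{Lo} for the $L^2_\sigma$ bound, from which the weighted endpoint bound follows by the usual Calder\'on-Zygmund decomposition.

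\begin{prop}\label{identity2}
There is an integral operator $\E$ on $bD$, with kernel $|E|\lesssim d^{-n+\alpha/2}$, such that $\T:=\Sz-\E\Sz$ is the sum of a Calder\'on-Zygmund operator and an operator with bounded kernel.
\end{prop}

\begin{proof}[Proof of Theorem \ref{SzegoThm}]
By \eqref{cake2}, a multiple $e$ of $d^{-n+\alpha/2}$ satisfies \eqref{mild}. An operator with bounded kernel maps $L^1$ to $L^\infty$, and so is bounded on $L^1_\sigma$ and on each $L^q$. Proposition \ref{identity2} and the theorem just quoted therefore give the remaining hypotheses of Proposition \ref{iteration}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{identity2}]
Apply \eqref{CF} with $G=D$ and $\eta=s/h$. For $F\in A(D)$ and $z\in D$, this gives $F(z)=\int_{bD}R(z,w)F(w)\,dS(w)$, where now
$$
(2\pi i)^nR\,dS:=h^{-n}\,s\wedge(\db s)^{n-1}\big|_{bD}.
$$
Define $a$ on $bD$ by $(2\pi i)^na\,dS=\partial\rho\wedge(\db\partial\rho)^{n-1}|_{bD}$, and extend it to a function in $C^{0,\alpha}(\overline D)$. By \eqref{local}, $R=a(w)h^{-n}+O(\Delta^{-n+1/2})$ for $|v|<\varepsilon/2$. Define $T$ and $E$ by \eqref{TE} with $m=n$. These kernels are continuous on $\overline D\times bD$ off the diagonal, and $|E|\lesssim\Delta^{-n+\alpha/2}$ by \eqref{swap}. Let $\E$ be the operator with kernel $E$ on $bD\times bD$. By \eqref{cake2} and Schur's test, $\E$ is bounded on $L^2(bD)$, and hence so is $\T=\Sz-\E\Sz$.

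We next identify the kernel of $\T$. For $z\in bD$ and small $t>0$, let $z_t$ be the point at distance $t$ along the inner normal. Let $\T_t$ and $\E_t$ have the kernels $T(z_t,w)$ and $E(z_t,w)$. Since $\overline{T(z_t,\cdot)}\in A(D)$, we have $\T_t=\T_t\Sz$. Moreover,
\begin{equation}\label{approach}
\T_tF(z)=F(z_t)-\E_tF(z)\qquad\text{for }F\in A(D).
\end{equation}
Because $d(z,z_t)\lesssim t\approx\delta(z_t)$, we have $d(z,w)\lesssim\Delta(z_t,w)$, and so $|E(z_t,w)|\lesssim d(z,w)^{-n+\alpha/2}$ uniformly in $t$. The Poisson kernel of a $C^2$ domain, evaluated at $(z_t,w)$, is $\lesssim t(t+|z-w|)^{-2n}$; see \cite[Chapter I]{St}. By Schur's test, both terms on the right of \eqref{approach} have $L^2(bD)$ norm $\lesssim\|F\|_{L^2(bD)}$, uniformly in $t$. By dominated convergence, their difference tends to $F-\E F$ in $L^2(bD)$. This convergence extends by density to all $F\in H^2(bD)$. Thus
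$$
\T_tf=\T_t\Sz f\longrightarrow\Sz f-\E\Sz f=\T f\qquad\text{in }L^2(bD)
$$
for every $f\in L^2(bD)$. In particular, $\T f$ is given off the support of $f$ by the kernel $T$.

The part of $T$ involving $u$ is bounded. The other part is $K:=a(z)\,\chi\,\overline g^{\,-n}$, which satisfies $|K|\lesssim d^{-n}$. It remains to verify \eqref{CZ}. Put $r=d(z,w)$ and $v'=w'-z'$. Then $|v|+|v'|\lesssim r^{1/2}$ and $|z-z'|+|w-w'|\lesssim(\theta r)^{1/2}$. Therefore
\begin{align*}
\ell_z(v)-\ell_{z'}(v')&=(\ell_z-\ell_{z'})(v)+(\ell_{z'}-\ell_w)(w-w')+\ell_w(w-w')+\ell_{z'}(z'-z)\\
&=O(\theta^{1/2}r),\\
|q_z(v)-q_{z'}(v')|&\lesssim|z-z'|^\alpha|v|^2+|v-v'|\,(|v|+|v'|)\lesssim\theta^{\alpha/2}r .
\end{align*}
So $|g(z,w)-g(z',w')|\lesssim\theta^{\alpha/2}r$, while the factor $a(z)\chi$ changes by $O(\theta^{\alpha/2})$. For small $\theta$, either $\chi(v)=\chi(v')=0$, or else $|v|,|v'|\le2\varepsilon$ and $|g(z,w)|\approx|g(z',w')|\approx r$. In both cases \eqref{CZ} follows.
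\end{proof}

\end{document}
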